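\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,textwidth=15.7cm,textheight=23.5cm,centering]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hpol}{\mathcal H}
\newcommand{\Wfam}{\mathcal W}
\newcommand{\nint}[1]{\langle #1\rangle}
\newcommand{\tnorm}[1]{\lVert #1\rVert_{\R/\Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\UT}{UT}
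\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\lcm}{lcm}

\title[Polynomial bounds for nil-Bohr recurrence]{$2$-Large Sets and Nil-Bohr Recurrence: Polynomial Bounds and Equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Alweiss and Farhangi proved that if $S$ misses a nil-Bohr neighborhood of $0$, then $\N$ has an $r$-coloring in which every long arithmetic progression with common difference in $S$ meets every color.
Their threshold for ``long'' comes from compactness and van der Waerden's theorem, and for ordinary Bohr sets their bound is doubly exponential in the dimension.
They asked whether a single exponential suffices, and asked for quantitative bounds in the nil-Bohr case.

We give a threshold that is polynomial in the dimension, the degree and the number of colors simultaneously, and logarithmic in the reciprocal of the radius.
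For a Bohr set of dimension $m$ and radius $\eps$ it is $O(m^2\log(2m)+m\log(1/\eps))$.
Our coloring also gives the colors nearly equal shares of every such progression.
It follows that a piecewise syndetic set of differences either forces long monochromatic progressions in every two-coloring, or admits colorings that are almost uniformly distributed along all of its long progressions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Which sets can supply the common differences in van der Waerden's theorem?
Brown, Graham, and Landman \cite{BGL} introduced the following language for this problem.

\begin{definition}
A set $S\subseteq\N$ is \emph{$r$-large} if, however $\N$ is colored with $r$ colors, there are monochromatic arithmetic progressions (APs) of every length whose common differences lie in $S$.
It is \emph{large} if this holds for all $r$.
\end{definition}

The classical obstacles to largeness are Diophantine.
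Write $\tnorm{x}$ for the distance from $x$ to $\Z$, and put $\nint{x}=\lfloor x+1/2\rfloor$.
Let $\mathsf L(x_1)=x_1$ and $\mathsf L(x_1,\ldots,x_\ell)=x_1\nint{\mathsf L(x_2,\ldots,x_\ell)}$.
A \emph{special generalized polynomial} \cite{HSY} is a function
\begin{equation}\label{eq:sgp}
 P(n)=\mathsf L(\alpha_1n^{w_1},\ldots,\alpha_\ell n^{w_\ell}),\qquad \alpha_u\in\R,\quad w_u\in\N,
\end{equation}
and its \emph{degree} is $w_1+\cdots+w_\ell$.

\begin{definition}
Given special generalized polynomials $P_1,\ldots,P_m$ and $\eps>0$, the set of $n\in\N$ with $\max_i\tnorm{P_i(n)}<\eps$ is a \emph{nil-Bohr neighborhood of $0$}, of \emph{dimension} $m$ and \emph{radius} $\eps$.
It is a \emph{Bohr neighborhood} when all the degrees are $1$.
A set meeting every nil-Bohr neighborhood of $0$ is a \emph{set of nil-Bohr recurrence}.
\end{definition}

If $S$ misses such a neighborhood, then it is not large \cite{HSY}, but the natural coloring uses more and more colors as the dimension grows.
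Reducing their number to two has taken several steps.
Host, Kra, and Maass \cite{HKM} treated one linear frequency (see also \cite{FG}), and Alweiss \cite{AlweissBohr} treated all Bohr neighborhoods.
Alweiss and Farhangi then settled the general case, in the following form.

\begin{theorem}[{\cite[Theorem 1.9]{AF}}]\label{thm:AF}
For $r\ge2$ and $m,D\ge1$ there are $C'$ and $k_0$, depending only on $r,m,D$, as follows.
Given special generalized polynomials $P_1,\ldots,P_m$ of degrees $d_i\le D$, some $r$-coloring of $\N$ has the property that any AP of length $k\ge k_0$ and difference $d$ that omits a color satisfies $\tnorm{P_i(d)}\le C'k^{-d_i}$ for all $i$.
\end{theorem}

Thus $2$-large sets are sets of nil-Bohr recurrence.
The same paper proves the converse for piecewise syndetic sets and uses it to disprove the conjecture of \cite{BGL} that $2$-large sets are large.

In Theorem~\ref{thm:AF}, the saving in colors is paid for in length.
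Its proof extracts a constant by compactness, feeds it into a van der Waerden number $W$ with exponentially many colors, and ends with constants larger than $\lcm(1,\ldots,W)$.
To discuss the Bohr case, let $k(m,\eps)$ be the least $k$ such that, for all $\alpha_1,\ldots,\alpha_m\in\R$, some two-coloring of $\N$ has no monochromatic $k$-term AP whose difference $d$ satisfies $\max_i\tnorm{\alpha_id}>\eps$.
The best bound recorded in \cite[Section 2]{AF} is
\[
 k(m,\eps)\le \eps^{-1}\exp\bigl((Cm\log(2m))^m\bigr).
\]
Question 2.1 of \cite{AF} asks for the size of $k(m,\eps)$.
The discussion after it asks whether the dependence on $m$ can be made singly exponential, and asks for bounds in the nil-Bohr case, even with the radius held fixed.

Our main result gives polynomial bounds in all these problems, with a stronger conclusion than that of Theorem~\ref{thm:AF}.

\begin{definition}
A sequence of $k$ objects, colored with $r$ colors, is \emph{$\eta$-balanced} if each color occurs at least $(1-\eta)k/r$ and at most $(1+\eta)k/r$ times.
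\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property.
Let $r\ge2$ and $m,D\ge1$ be integers, let $0<\eta,\eps\le1/2$, and put
\[
 M=\frac{rmD^7}{\eta^2},\qquad k_0=C\left(M^2\log M+M\log\frac1\eps\right).
\]
For any special generalized polynomials $P_1,\ldots,P_m$ of degrees $d_i\le D$, there is an $r$-coloring of $\N$ such that, for all $a,d\in\N$ and all $k\ge k_0$, either the progression $a,a+d,\ldots,a+(k-1)d$ is $\eta$-balanced, or
\[
 \tnorm{P_i(d)}\le\eps k^{-d_i}\qquad(1\le i\le m).
\]
\end{theorem}

One coloring serves for all $k\ge k_0$.
A balanced progression omits no color, so taking $\eta=1/2$ recovers Theorem~\ref{thm:AF} with polynomial $k_0$ and with $C'$ as small as $e^{-M}$.
Some polynomial dependence on $r$ and $D$ is unavoidable; see Section~\ref{sec:questions}.
The case $r=2$, $D=1$ reads as follows.

\begin{corollary}\label{cor:bohr}
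For $m\ge1$ and $0<\eps\le1/2$ we have $k(m,\eps)=O\bigl(m^2\log(2m)+m\log(1/\eps)\bigr)$.
\end{corollary}

Equidistribution has consequences that do not follow from the mere presence of all colors.
Recall that a set is \emph{piecewise syndetic} if some finite union of its translates contains arbitrarily long intervals.

\begin{corollary}\label{cor:dichotomy}
For a piecewise syndetic set $S\subseteq\N$, exactly one of the following holds.
\begin{enumerate}
\item $S$ is $2$-large.
\item For all $r\ge2$ and $\eta>0$, there is an $r$-coloring of $\N$ under which every sufficiently long AP with difference in $S$ is $\eta$-balanced.
\end{enumerate}
Moreover, any set $S\subseteq\N$ for which \textup{(ii)} fails is a set of nil-Bohr recurrence.
\end{corollary}

So nil-Bohr recurrence already follows if $S$ forces a fixed bias in every two-coloring, a much weaker requirement than forcing a single color.
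If the coloring may depend on the length, the bias can be made polynomially small.

\begin{corollary}\label{cor:discrepancy}
Fix $m$ and $D$, and let $k$ be sufficiently large.
For any special generalized polynomials $P_1,\ldots,P_m$ of degree at most $D$, there is $f:\N\to\{-1,1\}$ such that
\[
 \Bigl|\sum_{j=0}^{k-1}f(a+jd)\Bigr|=O_{m,D}\bigl(k^{3/4}(\log k)^{1/4}\bigr)
\]
for all $a,d\in\N$ with $\max_i\tnorm{P_i(d)}>e^{-\sqrt k}$.
\end{corollary}

Finally, we obtain a polynomial threshold in the comparison of extremal numbers from \cite[Corollary 1.11]{AF}.
For finite $\Omega\subseteq\N$, let $r_k(\Omega;B)$ be the largest size of a subset of $\Omega$ with no $k$-term AP whose difference lies in $B$, and let $r_k(\Omega)=r_k(\Omega;\N)$.

\begin{corollary}\label{cor:extremal}
Let $0<\theta,\eps\le1/2$, let $P_1,\ldots,P_m$ be special generalized polynomials of degrees $d_i\le D$, and put $N=mD^7/\theta$.
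Suppose that $k\ge C(N^2\log N+N\log(1/\eps))$, for a suitable absolute constant $C$.
Then the set $B=\{d\in\N:\tnorm{P_i(d)}\le\eps k^{-d_i}\text{ for all }i\}$ satisfies
\[
 r_k(\Omega)\le r_k(\Omega;B)\le(1+\theta)\,r_k(\Omega)
\]
for every finite $\Omega\subseteq\N$.
\end{corollary}

The proof combines three existing ideas.
Dividing the frequencies by a highly divisible integer and coloring small cells at random is the method of \cite{AlweissBohr}.
The encoding of generalized polynomials by unitriangular matrices, and the extraction of leading coefficients, come from \cite{AF}.
The use of the local lemma, with nearly periodic patterns counted only through a prescribed cell, comes from OpenAI's lower bound for van der Waerden numbers \cite[Sections 3--4]{OAI}.
That paper works with particular linear frequencies in a cyclic group and does not consider $k(m,\eps)$.
However, our Section~\ref{sec:bohr} is a simplified form of its argument, and some polynomial bound for $k(m,\eps)$ could likely be extracted from it.

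The new work lies in the nil-Bohr case.
Lemma~\ref{lem:rounding} finds rational structure from $D+1$ arbitrarily spaced visits to one cell, which removes the need for van der Waerden's theorem.
Lemma~\ref{lem:anchored} counts the resulting patterns with a bound independent of the size of the cells, although nilrotations are not in general equicontinuous.

We do not determine the exact order of $k(m,\eps)$, and we do not resolve Conjectures 6.1 and 6.2 of \cite{AF}.
\par\vspace{\baselineskip}

\noindent\textbf{Organization:}
Section~\ref{sec:bohr} states two counting and probabilistic tools and proves Corollary~\ref{cor:bohr} directly.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, beginning with an outline.
The other corollaries are deduced in Section~\ref{sec:applications}, and Section~\ref{sec:questions} discusses lower bounds and open problems.
Implied constants are absolute unless a subscript says otherwise.

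\section{The random coloring in the Bohr case}\label{sec:bohr}

We will attach a label from a finite alphabet to each integer and then color the labels.
A progression thereby spells a word, and our task is to balance a suitable family of words.

\begin{lemma}[Balancing]\label{lem:balance}
Let $\Wfam$ be a finite family of nonempty words, none of which contains any letter more than $D$ times.
Let $r\ge2$, $0<\eta\le1/2$, and $\kappa=\eta^2/(9rD)$.
Suppose that for every letter $\beta$,
\begin{equation}\label{eq:lll}
 \sum_{\omega\in\Wfam:\ \beta\text{ occurs in }\omega}e^{-\kappa|\omega|}\le\frac\kappa2 .
\end{equation}
Then the letters can be $r$-colored so that every word in $\Wfam$ is $\eta$-balanced.
\end{lemma}

\begin{proof}
Color the letters uniformly and independently, and put $x_\omega=e^{-\kappa|\omega|}$.
By \eqref{eq:lll} we have $x_\omega\le1/(2r)$.
The number of occurrences of a given color in $\omega$, divided by $D$, is a sum of independent $[0,1]$-valued variables with total mean $|\omega|/(rD)$.
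Chernoff's inequality therefore bounds the probability that $\omega$ is not balanced by
\[
 2r\exp\bigl(-\eta^2|\omega|/(3rD)\bigr)=2rx_\omega^3\le x_\omega^2 .
\]
This event is independent of the family of events belonging to words that have no letter in common with $\omega$.
Since $1-x\ge e^{-2x}$ on $[0,1/2]$, the product of $1-x_{\omega'}$ over the words $\omega'$ that do share a letter with $\omega$ is at least $\exp(-2|\omega|\cdot\kappa/2)=x_\omega$.
This is the hypothesis of the asymmetric Lov\'asz local lemma \cite{EL}, \cite[Lemma 5.1.1]{AS}.
\end{proof}

\begin{lemma}\label{lem:halfspaces}
Given $n$ closed half-spaces in $\R^s$, there are at most $(n+1)^s$ possibilities for the collection of those that contain a given point.
\end{lemma}

\begin{proof}
Choose a point for each possibility.
Enlarge the half-spaces slightly, so that no chosen point lies on a boundary and no membership changes.
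The chosen points now lie in different regions of an arrangement of $n$ hyperplanes, and there are at most $\sum_{i\le s}\binom ni\le(n+1)^s$ regions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bohr}]
Let $A$ be a large integer constant, and set
\[
 \Lambda=m\log(2m)+\log(1/\eps),\qquad Q=\lceil A\Lambda\rceil,\qquad K=AmQ.
\]
Since $m\log\Lambda\le m\log m+\Lambda$, we have $m\log K=O(\Lambda\log A)$.
Put $L=\lcm(1,\ldots,Q)$ and $\Delta=\lceil L/\eps\rceil$.
Chebyshev's estimate gives $\log\Delta=O(Q)$.
Cut $\R/\Z$ into $\Delta$ equal half-open arcs, and label $n$ by the arcs containing $\alpha_1n/L,\ldots,\alpha_mn/L$.
In coordinate $i$, a progression with difference $d$ visits the points $x_i+jv_i$, where $v_i=\alpha_id/L$.

Consider the words spelled by $K$-term progressions.
Let $\Wfam$ consist of
\begin{enumerate}
\item those words in which all letters are distinct;
\item the first $Q$ letters of each remaining word, provided these $Q$ letters are distinct.
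\end{enumerate}
We verify \eqref{eq:lll} with $r=2$, $D=1$ and $\eta=1/2$, so that $\kappa=1/72$.

Reduce $(x_i,v_i)$ to $[0,1)^2$.
The arcs visited in coordinate $i$ are determined by the integers $\lfloor\Delta(x_i+jv_i)\rfloor$ for $0\le j<K$, hence by at most $K^2\Delta$ half-planes.
By Lemma~\ref{lem:halfspaces} there are $e^{O(mQ)}$ words of type (i), and they contribute $e^{O(mQ)-\kappa AmQ}$ to \eqref{eq:lll}.

Now fix a letter $\beta$ and count the words of type (ii) that contain it.
Choose a position $j_0$ of $\beta$, and a distance $h<K$ between two equal letters in the word of length $K$.
Then $\tnorm{hv_i}<1/\Delta$, so $v_i\equiv b_i/h+u_i\pmod1$ with $0\le b_i<h$ and $|u_i|<1/\Delta$.
Choose the integers $b_i$ as well.
The point $y_i$ visited at time $j_0$ lies in a known interval of length $1/\Delta$, so each quantity $\Delta\bigl(y_i+(j-j_0)(b_i/h+u_i)\bigr)$ lies in a known interval of length $O(K)$.
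Thus $O(K^2)$ half-planes in the variables $(y_i,u_i)$ determine coordinate $i$ of the word.
Altogether there are $K^{O(m)}$ such words, and they contribute $e^{O(\Lambda\log A)-\kappa A\Lambda}$.
For large $A$, both contributions are below $\kappa/4$.

Color the labels by Lemma~\ref{lem:balance}, and suppose that $\max_i\tnorm{\alpha_id}>\eps$.
If two labels at distance $h\le Q$ along a progression with difference $d$ were equal, then $h\mid L$ would give
\[
 \tnorm{\alpha_id}=\tnorm{Lv_i}\le\frac Lh\tnorm{hv_i}<\frac L\Delta\le\eps
\]
for every $i$.
So the first $Q$ labels are distinct, and the word of any $K$-term progression with difference $d$ begins with a member of $\Wfam$.
It therefore contains both colors.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Outline of the argument}

As in \cite{AF}, each $P_i$ is replaced by a matrix $g_i(t)$, and a progression becomes a polynomial curve of matrices, read modulo integer matrices.
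We cut the quotient into tiny cells and label $n$ by the cells of the matrices $g_i(n/L)$.

The role of a repeated letter is now played by a letter that occurs $D+1$ times.
Such a letter forces the curve to be an almost constant curve times a rational one, with denominators built from the distances between the $D+1$ times.
If these distances are short, they divide $L$, and we conclude that all the $P_i(d)$ are close to integers.
If they are long, we still learn enough to see that very few such words pass through any given cell.
Words with no letter occurring $D+1$ times are counted globally.
Lemma~\ref{lem:balance} handles both kinds at once.

\subsection{Polynomial matrices and canonical representatives}

The notation in this subsection follows \cite[Section 3]{AF}.
Until Section~\ref{ssec:theproof} we work with a single $P$ as in \eqref{eq:sgp}, of degree at most $D$.
Let $G=\UT_{\ell+1}(\R)$ be the group of upper unitriangular matrices, and let $\Gamma=\UT_{\ell+1}(\Z)$.
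A \emph{position} is a pair $(u,v)$ with $u<v$.
Its \emph{gap} is $v-u$, and its \emph{weight} is $w_{uv}=w_u+\cdots+w_{v-1}\le D$.
There are at most $D^2$ positions.

Let $\Hpol$ consist of the unitriangular matrices $p(t)$ over $\R[t]$ with $\deg p_{uv}\le w_{uv}$, and let $\Hpol_\Z$ consist of those with integer coefficients.
For $X\in G$, $s>0$ and $p\in\Hpol$, define $\delta_sX$ and $\tau(p)$ in $G$ by
\[
 (\delta_sX)_{uv}=s^{w_{uv}}X_{uv},\qquad \tau(p)_{uv}=\text{the coefficient of }t^{w_{uv}}\text{ in }p_{uv}.
\]
We have $w_{uz}+w_{zv}=w_{uv}$ and
\[
 (XY)_{uv}=X_{uv}+Y_{uv}+\sum_{u<z<v}X_{uz}Y_{zv}.
\]
Consequently $\Hpol$ and $\Hpol_\Z$ are groups, $\delta_s$ is an automorphism of $G$, and $\tau:\Hpol\to G$ is a homomorphism.

Each $X\in G$ has a unique multiple $\rep(X)=X\lambda$, with $\lambda\in\Gamma$, whose entries above the diagonal lie in $[-1/2,1/2)$.
It is found in order of increasing gap from
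\begin{equation}\label{eq:rep}
 f_{uv}=X_{uv}+\sum_{u<z<v}X_{uz}\lambda_{zv},\qquad
 \lambda_{uv}=-\nint{f_{uv}},\qquad \rep(X)_{uv}=f_{uv}-\nint{f_{uv}}.
\end{equation}
The same induction, applied to coefficients, shows that every $p\in\Hpol$ has a multiple $p\gamma$, with $\gamma\in\Hpol_\Z$, whose coefficients above the diagonal all lie in $[0,1)$.
We call such a polynomial matrix \emph{reduced}.

Let $g(t)\in\Hpol$ have superdiagonal
\[
 -\alpha_1t^{w_1},\ \ldots,\ -\alpha_{\ell-1}t^{w_{\ell-1}},\ +\alpha_\ell t^{w_\ell},
\]
and zeros above it.
For $X=g(n)$, downward induction in \eqref{eq:rep} gives $f_{u,\ell+1}=\mathsf L(\alpha_un^{w_u},\ldots,\alpha_\ell n^{w_\ell})$.
Hence
\begin{equation}\label{eq:decode}
 \bigl|\rep(g(n))_{1,\ell+1}\bigr|=\tnorm{P(n)},
\end{equation}
and this position has weight $\deg P$.
Also $\delta_sg(t)=g(st)$, and
\begin{equation}\label{eq:tau}
 \delta_L\tau(p)=g(d)\qquad\text{for }p(t)=g\bigl((a+dt)/L\bigr).
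\end{equation}

\subsection{Counting words}

Fix positive integers $T$ and $\Delta$ with
\begin{equation}\label{eq:standing}
 T>D,\qquad \Delta\ge T^{C_0D^2},
\end{equation}
where $C_0\ge2$ is a sufficiently large absolute constant.
The implied constants in Lemmas~\ref{lem:count}--\ref{lem:anchored} do not depend on $C_0$.
Note that $(O(D))^{O(D)}\le T^{O(D)}$.

The \emph{cell} of $X\in G$ is the tuple
\[
 \cell(X)=\bigl(\lfloor\Delta\rep(X)_{uv}\rfloor\bigr)_{u<v}.
\]
There are finitely many cells, and representatives in the same cell differ by less than $1/\Delta$ in each entry.
Let $J$ be a set of at most $T$ consecutive integers containing $0$.
The \emph{word} of $p\in\Hpol$ on $J$ is $(\cell(p(j)))_{j\in J}$.
It is unchanged when $p$ is multiplied on the right by an element of $\Hpol_\Z$.

For any square polynomial matrix $p$, let $\norm p$ be the maximum, over the rows, of the sum of the absolute values of all coefficients in that row.
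This norm is submultiplicative, and a reduced matrix has norm at most $1+D(D+1)\le3D^2$.

\begin{lemma}\label{lem:count}
Let $\sigma\ge1$.
Suppose that $\mathcal B\subseteq\Hpol$ satisfies $\norm p\le10D^3$ and $\norm{p-p'}\le\sigma/\Delta$ for all $p,p'\in\mathcal B$.
Then the members of $\mathcal B$ have at most $(\sigma T^D)^{O(D^4)}$ different words on $J$.
In particular, the members of $\Hpol$ have at most $\Delta^{O(D^4)}$ different words on $J$.
\end{lemma}

\begin{proof}
Write $f_{uv}(j)$ and $\lambda_{uv}(j)$ for the quantities in \eqref{eq:rep} with $X=p(j)$.
For $j\in J$ we have $|p_{uv}(j)|\le10D^3T^{w_{uv}}$.
Since $|\nint f|\le2|f|$, induction on the gap gives
\[
 |\lambda_{uv}(j)|\le(30D^3)^{v-u}T^{w_{uv}}\le T^{O(D)}.
\]

Go through the positions in order of increasing gap.
At $(u,v)$, reveal the integers $\lfloor2\Delta f_{uv}(j)\rfloor$ for $j\in J$.
They determine both $\lambda_{uv}(j)$ and the $(u,v)$ coordinate of $\cell(p(j))$.
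Given what has been revealed earlier, $f_{uv}(j)$ is a fixed linear function of the at most $2D^2$ coefficients above the diagonal in row $u$ of $p$.
On the members of $\mathcal B$ consistent with the earlier data, this function varies by at most $\sigma T^{O(D)}/\Delta$.
The new integers are therefore determined by membership in $\sigma T^{O(D)}$ closed half-spaces.
By Lemma~\ref{lem:halfspaces} they can be chosen in at most $(\sigma T^{O(D)})^{2D^2}$ ways.
Multiplying over the positions proves the first claim.

For the second, take $\mathcal B$ to be the set of reduced matrices and $\sigma=6D^2\Delta$.
\end{proof}

\subsection{Rounding at scattered times}

The divided difference of a function $y$ at distinct integers $t_0,\ldots,t_n$ is
\begin{equation}\label{eq:divided}
 y[t_0,\ldots,t_n]=\sum_{a=0}^n\frac{y(t_a)}{\prod_{b\ne a}(t_a-t_b)}.
\end{equation}
It is the coefficient of $t^n$ in the polynomial of degree at most $n$ that interpolates $y$ at these points.
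If $n\ge1$ and the values $y(t_a)$ differ from one another by less than $1/\Delta$, then subtracting the constant $y(t_0)$ shows that
\begin{equation}\label{eq:smalldivided}
 |y[t_0,\ldots,t_n]|<n/\Delta.
\end{equation}

The next lemma is modeled on \cite[Lemma 3.2]{AF}, where the times must form an arithmetic progression.
Here they are arbitrary, at the price of cells that are polynomially small in $T$.
That price is affordable because only $\log\Delta$ enters the exponent in Lemma~\ref{lem:count}.

\begin{lemma}[Rounding]\label{lem:rounding}
Let $p\in\Hpol$, and suppose that $p(t_0),\ldots,p(t_D)$ lie in one cell, where $t_0<\cdots<t_D$ belong to $J$.
Then there are $U,F\in\Hpol$ with $pU=F$ such that
\[
 U(t_a)\in\Gamma,\qquad F(t_a)=\rep(p(t_a))\qquad(0\le a\le D).
\]
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{eq:V}
 V=\prod_{a<b}(t_b-t_a)\le T^{D^2}.
\end{equation}
By \eqref{eq:divided}, a divided difference of an integer-valued function at any subset of these points lies in $V^{-1}\Z$.

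Write $\rep(p(t_a))=p(t_a)\lambda(t_a)$.
We define $U_{uv}$ and $F_{uv}$ in order of increasing gap, keeping $U_{uv}(t_a)=\lambda_{uv}(t_a)$ for all $a$.
At position $(u,v)$, of weight $w$, the polynomial
\[
 f(t)=p_{uv}(t)+\sum_{u<z<v}p_{uz}(t)U_{zv}(t)
\]
is already defined and has degree at most $w$.
The numbers $y(t_a)=\rep(p(t_a))_{uv}$ satisfy $y(t_a)-f(t_a)=\lambda_{uv}(t_a)\in\Z$.

Suppose that $w<D$, and take any $w+2$ of the points.
The divided difference of $f$ at these points vanishes, so that of $y$ lies in $V^{-1}\Z$.
By \eqref{eq:smalldivided} and \eqref{eq:standing}, its absolute value is less than $D/\Delta\le1/V$.
Hence it is zero.
It follows that $y$ agrees at all $D+1$ points with a polynomial $F_{uv}$ of degree at most $w$.
If $w=D$, such a polynomial exists automatically.
In both cases put $U_{uv}=F_{uv}-f$.
This has the required degree and values, and it gives the $(u,v)$ entry of $pU=F$.
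\end{proof}

\begin{lemma}[Short returns]\label{lem:short}
In the situation of Lemma~\ref{lem:rounding}, suppose that each difference $t_b-t_a$ with $a<b$ divides the positive integer $L$, and that $DL^D/\Delta<1/2$.
Then every entry of $\rep(\delta_L\tau(p))$ above the diagonal has absolute value at most $DL^D/\Delta$.
\end{lemma}

\begin{proof}
Applying $\delta_L\circ\tau$ to $pU=F$ gives
\[
 \delta_L\tau(p)\cdot\delta_L\tau(U)=\delta_L\tau(F).
\]
At a position of weight $w$ we have $\tau(U)_{uv}=U_{uv}[t_0,\ldots,t_w]$.
Each numerator in \eqref{eq:divided} is an integer, and each denominator is a product of $w$ divisors of $L$.
So $\delta_L\tau(U)\in\Gamma$.
Similarly $\tau(F)_{uv}=F_{uv}[t_0,\ldots,t_w]$, which is less than $D/\Delta$ in absolute value by \eqref{eq:smalldivided}.
The entries of $\delta_L\tau(F)$ above the diagonal are thus at most $DL^D/\Delta<1/2$ in absolute value, and this matrix is the canonical representative of $\delta_L\tau(p)$.
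\end{proof}

\subsection{Words through a given cell}

Call a word \emph{spread} if no letter occurs in it more than $D$ times.
The bound in the next lemma does not involve $\Delta$.
This is essential, since $\log\Delta$ will exceed the length of the words to which we apply it.
The prescribed cell need not be the one that is repeated.

\begin{lemma}\label{lem:anchored}
Fix a cell $\beta$.
Among the words on $J$ of those $p\in\Hpol$ with $\cell(p(0))=\beta$, at most $T^{O(D^6)}$ are not spread.
\end{lemma}

\begin{proof}
Suppose that the word of $p$ is not spread.
Take $t_0,\ldots,t_D$, $U$ and $F$ as in Lemma~\ref{lem:rounding}, and $V$ as in \eqref{eq:V}.
We will show that, modulo $\Hpol_\Z$, the matrix $p$ is very close to one of a few matrices depending only on $\beta$ and $T$.

First, $F$ is almost constant.
Since $|t_a|<T$, the coefficients of each Lagrange basis polynomial for $t_0,\ldots,t_D$ have absolute values summing to at most $T^D$.
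The values $F_{uv}(t_a)$ differ by less than $1/\Delta$, so Lagrange interpolation gives $\norm{F-F(t_0)}\le D^2T^D/\Delta$.
The same bound holds for $\norm{F-F(0)}$ and for $\norm{F(0)-F(t_0)}$.
In particular, all entries of $F(0)$ have absolute value at most $1$.
An entry of $F(0)^{-1}$ with gap $s$ is then at most $2^{s-1}$ in absolute value, so $\norm{F(0)^{-1}}\le2^D$.
Therefore
\begin{equation}\label{eq:nearidentity}
 \norm{FF(0)^{-1}-I}\le T^{O(D)}/\Delta.
\end{equation}

Second, $U$ is rational.
Its entries take integer values at $t_0,\ldots,t_D$, so Lagrange interpolation shows that each $VU_{uv}$ has integer coefficients.
Hence $U$ and $U(0)$ lie in
\[
 \Hpol_V=\{q\in\Hpol:V^{v-u}q_{uv}\in\Z[t]\text{ for all }u<v\},
\]
which is a group containing $\Hpol_\Z$.

Now write $x=\rep(p(0))=p(0)\lambda$, and choose $\gamma\in\Hpol_\Z$ so that
\[
 R=\lambda^{-1}U(0)U^{-1}\gamma
\]
is reduced.
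Then $R\in\Hpol_V$.
It has at most $2D^3$ coefficients above the diagonal, each lying in $[0,1)\cap V^{-D}\Z$.
As $V\le T^{D^2}$, there are $T^{O(D^6)}$ possibilities for $R$ in total.

Using $p=FU^{-1}$ and $F(0)=p(0)U(0)$, we obtain the factorization
\[
 p\gamma=FF(0)^{-1}\cdot x\cdot R.
\]
Let $x_\beta\in G$ have entries $\beta_{uv}/\Delta$ above the diagonal.
Then $\norm{x-x_\beta}\le D/\Delta$, both $\norm x$ and $\norm{x_\beta}$ are at most $2D$, and $\norm R\le3D^2$.
With \eqref{eq:nearidentity} this gives
\[
 \norm{p\gamma-x_\beta R}\le T^{O(D)}/\Delta\le1,
\]
where the last inequality uses \eqref{eq:standing}.
In particular $\norm{p\gamma}\le10D^3$.
For each fixed $R$, Lemma~\ref{lem:count} applies to the matrices $p\gamma$ with $\sigma=T^{O(D)}$, and it leaves $T^{O(D^5)}$ words.
Summing over $R$ completes the proof.
\end{proof}

\subsection{The proof}\label{ssec:theproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
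Let $A$ be a large absolute constant, to be fixed below, and set
\begin{gather*}
 \Lambda=M\log M+\log(1/\eps),\qquad Q=\lceil A\Lambda\rceil,\qquad K=\lceil AMQ\rceil,\qquad T=2K,\\
 L=\lcm(1,\ldots,2Q),\qquad \Delta=\lceil1/\eps\rceil L^DT^{C_0D^2}.
\end{gather*}
Then \eqref{eq:standing} holds and $K\le4A^2M\Lambda$, so it suffices to prove the conclusion for $k\ge K$.
Implied constants below do not depend on $A$.
From $M\log\Lambda\le M\log M+\Lambda$ we get
\begin{equation}\label{eq:logT}
 M\log T=O(\Lambda\log A)=O\left(\frac{\log A}{A}\,Q\right).
\end{equation}
Since $\log L=O(Q)$ and $D\le M$, it follows that
\begin{equation}\label{eq:logDelta}
 \log\Delta=O(DQ).
\end{equation}

\emph{The coloring.}
Let $g_i$ be the polynomial matrix attached to $P_i$, and give $n\in\N$ the label
\[
 b(n)=\bigl(\cell(g_1(n/L)),\ldots,\cell(g_m(n/L))\bigr).
\]
Call a word \emph{admissible} if it has the form $(b(a+jd))_{0\le j<n}$ with $a,d\in\N$ and $K\le n<2K$.
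Its $i$th component is the word of $g_i((a+dt)/L)$.
Let $\Wfam$ consist of
\begin{enumerate}
\item the admissible words that are spread;
\item the spread blocks of consecutive letters, of length in $[Q,2Q)$, inside admissible words that are not spread.
\end{enumerate}
We verify \eqref{eq:lll} for
\[
 \kappa=\frac{\eta^2}{9rD}=\frac{mD^6}{9M}.
\]

By Lemma~\ref{lem:count} and \eqref{eq:logDelta}, there are at most $K\Delta^{O(mD^4)}=e^{O(mD^5Q)}$ words of type (i).
Each has length at least $K$, and $\kappa K\ge AmD^6Q/9$.
For large $A$ their total contribution is at most $e^{-Q}\le\kappa/4$.

Next fix a label $\beta$, and consider the words of type (ii) containing it.
There are at most $T^4$ ways to choose the length of the surrounding admissible word, the two ends of the block, and a position of $\beta$.
Translate the time parameter so that this position is $0$.
Some label occurs $D+1$ times in the admissible word, so none of its $m$ components is spread.
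Lemma~\ref{lem:anchored}, applied to each component, leaves $T^{O(mD^6)}$ possibilities.
These words contribute at most
\[
 \exp\left(O(mD^6\log T)-\frac{mD^6Q}{9M}\right).
\]
By \eqref{eq:logT}, for large $A$ this is at most $T^{-2}\le\kappa/4$.

Fix such an $A$.
Lemma~\ref{lem:balance} gives an $r$-coloring of the labels under which all words of $\Wfam$ are $\eta$-balanced.
Color each $n\in\N$ with the color of $b(n)$.

\emph{Unbalanced progressions have small differences.}
Put $\eps'=DL^D/\Delta$, so that $\eps'\le\eps T^{-D}$.
Call $d\in\N$ \emph{small} if, for every $i$, all entries of $\rep(g_i(d))$ above the diagonal have absolute value at most $\eps'$.
We claim that if $d$ is not small, then every AP with difference $d$ and at least $K$ terms is $\eta$-balanced.

A disjoint union of balanced sequences is balanced.
So we may cut the progression into pieces and assume that its length lies in $[K,2K)$.
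If its word is spread, then it belongs to $\Wfam$ and we are done.
Otherwise, cut the word into consecutive blocks with lengths in $[Q,2Q)$.
Suppose that one of these blocks is not spread.
Then some label occurs at $D+1$ times whose differences are less than $2Q$, and hence divide $L$.
Lemma~\ref{lem:short} and \eqref{eq:tau}, applied to each $g_i$, show that $d$ is small, a contradiction.
So every block is a word of type (ii), and the claim follows.

\emph{The decay in $k$.}
Suppose that an AP with difference $d$ and length $k\ge K$ is not $\eta$-balanced.
For each integer $1\le s\le k/K$, it splits into $s$ progressions with difference $sd$, each with at least $K$ terms.
One of these is not balanced, so $sd$ is small.

If $sd$ is small, then the entries of $\delta_2\rep(g_i(sd))$ above the diagonal are at most $2^D\eps'<1/2$ in absolute value.
This matrix lies in $g_i(2sd)\Gamma$, because $\delta_2\Gamma\subseteq\Gamma$, and so it equals $\rep(g_i(2sd))$.
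Now let $s$ be the largest power of $2$ not exceeding $k/K$; thus $s>k/T$.
By induction,
\[
 \rep(g_i(sd))=\delta_s\rep(g_i(d)).
\]
Reading off the top right entry with \eqref{eq:decode}, and using that $sd$ is small, we find
\[
 \tnorm{P_i(d)}\le\eps's^{-d_i}\le\eps T^{-D}(T/k)^{d_i}\le\eps k^{-d_i}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Suppose that $S\subseteq\N$ is not a set of nil-Bohr recurrence.
Then there are $P_1,\ldots,P_m$ and $0<\eps\le1/2$ with $\max_i\tnorm{P_i(d)}>\eps$ for all $d\in S$, and Theorem~\ref{thm:main} gives (ii).
This proves the last assertion.
On the other hand, a piecewise syndetic set of nil-Bohr recurrence is $2$-large by \cite[Theorem 1.7(ii)]{AF}.
So one of (i) and (ii) holds.
Taking $r=2$ and $\eta=1/2$ shows that they exclude each other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrepancy}]
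Apply Theorem~\ref{thm:main} with $r=2$, $\eps=e^{-\sqrt k}$ and $\eta=A(k^{-1}\log k)^{1/4}$.
Then $M=2mD^7A^{-2}(k/\log k)^{1/2}$.
If $A$ is large in terms of $m$ and $D$, and $k$ is large in terms of $A$, then $\eta\le1/2$ and $k_0\le k$.
Encode the two colors as $\pm1$.
The sum over an $\eta$-balanced progression is at most $\eta k$ in absolute value.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
The first inequality is immediate.
For the second we argue as in \cite[Section 5]{AF}.
Apply Theorem~\ref{thm:main} with $r=1+\lceil1/\theta\rceil$ and $\eta=1/2$, so that $M=O(N)$.
Let $X\subseteq\Omega$ have no $k$-term AP with difference in $B$, and remove from $X$ the color that it contains least often.
A $k$-term AP in what remains would be unbalanced, so its difference would lie in $B$.
Thus the remainder has no $k$-term AP at all, and $(1-1/r)|X|\le r_k(\Omega)$.
Finally, $r/(r-1)\le1+\theta$.
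\end{proof}

\section{Further questions}\label{sec:questions}

We first record what can be said from below.
In Theorem~\ref{thm:main} the threshold must be at least $r$, since shorter progressions omit a color.
It must also exceed $D$.
Indeed, for irrational $\alpha$ and $D\ge2$, Frantzikinakis, Lesigne, and Wierdl \cite{FLW} proved that every set of positive upper density contains a $D$-term AP whose difference satisfies $\tnorm{\alpha d^D}\ge1/4$.
So polynomial growth in $r$ and $D$ is necessary, although we have not tried to optimize the exponents.

For $m$ and $\eps$ the known lower bounds are much weaker.
Let $n\ge2$ be an integer with $n<1/\eps$, and take $\alpha_i=n^{-i}$.
Every $1\le d<n^m$ satisfies $\tnorm{\alpha_id}\ge1/n$ for some $i\le m$.
Hence the two-color van der Waerden number for length $k(m,\eps)$ exceeds $n^m$.
The term $m\log(1/\eps)$ in Corollary~\ref{cor:bohr} therefore corresponds to the classical exponential lower bound for these numbers.
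In view of the superexponential bound in \cite{OAI}, we do not expect this term to be sharp.

The quadratic term has a different source.
To break up all periods below roughly $m\log m$, our coloring uses a root of each of the $m$ frequencies for every prime below that bound.

\begin{question}
For fixed $\eps$, is $k(m,\eps)=m^{2+o(1)}$, or can the roots belonging to different primes be combined more cheaply?
\end{question}

The same cost produces the exponent $3/4$ in Corollary~\ref{cor:discrepancy}.

\begin{question}
Let $\alpha$ be irrational.
Is there, for each $k$, a two-coloring of $\N$ with discrepancy $k^{1/2+o(1)}$ on every $k$-term AP whose difference satisfies $\tnorm{\alpha d}\ge1/4$?
\end{question}

\end{document}
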